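# Stable DNA Torsional Solitons Trapped by a Localized Inhomogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study open states in the two-strand Yakushevich model of DNA with localized strong bonds. The antisymmetric sine-Gordon soliton has a growing mode for every arrangement of such bonds, so no critical distance governs its stability. We construct open states that are stable under the full nonlinear equations. For every $N$, the homogeneous molecule has a least-energy bound state of $N$ kinks on alternating strands, which is unique up to symmetries and orbitally stable. A single strong bond of any strength traps an $N$-kink state for every $N\ge2$. For even $N$ there is a Lyapunov stable state centered on the bond. For a stiff bond, its two inner kinks lie at distance $M/k+O(r)$ from it, where $M/k$ is the relative rigidity of the bond and $r$ is the soliton radius.

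## I. Introduction

Open states of DNA have been described as torsional solitons since the work of Englander et al. [1], and the two-strand model of Yakushevich [2,3] is a standard setting for them. Morales Molina and Fernandez [4] added localized strong bonds to this model. From a linearization about the antisymmetric soliton, they concluded that a bond changes its stability only within $1.606$ soliton radii.

Later work has followed two lines. Yakushevich, Savin and Manevitch [5] studied a discrete version numerically (see also [6]). They found single-strand solitons and a bound pair of them, and computed energy barriers at defects. Moroni and Plaza [7] treated rigorously the scalar sine-Gordon equation with one point defect, which is the antisymmetric reduction of the model of [4]. They proved that the pinned kink is stable at a weakened bond and unstable at a strengthened one. Bound multi-kinks have also been found numerically in two-field theories designed to support them [8]. We know of no proof of nonlinear stability for an open state of the two-strand equations, with or without inhomogeneities.

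We give such a proof here. The outcome is opposite to the scalar one: a single strong bond traps stable open states, whatever its strength. In particular it does so in the topological sector studied in [4].

We use the description of kinks as geodesics of the Jacobi metric [9] and the compactness approach to stability [10]. Uniqueness of orbits has been obtained elsewhere from a flat [11] or negatively curved [12] Jacobi metric. Our metric has curvature of both signs, and the main step is to confine the relevant geodesics to an explicit region where it is negative.

Section II sets up the model. Section III treats the antisymmetric soliton and constructs the bound states. Section IV introduces an exact potential function and proves the trapping theorem, and Section V lists what remains open. The longer computations are in the Appendix.

## II. Description of the model

As in Eqs. (7) of [4], we take identical strands in the contact approximation:

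$$
\frac1{c^2}\partial_t^2\phi_i-\partial_z^2\phi_i+\frac1{\Lambda^2}\Big[1+\sum_n\frac{M_n}{k}\delta(z-z_n)\Big]\big[2\sin\phi_i-\sin(\phi_1+\phi_2)\big]=0,\qquad i=1,2. \tag{1}
$$

Here $k$ is the rigidity of the ordinary bonds, and the $M_n$ are those of finitely many localized bonds. The soliton radius is $r=\Lambda/(2\sqrt2)$. We measure length in units of $2r$ and time in units of $2r/c$, and put

$$
q=(u,v)=\Big(\frac{\phi_1+\phi_2}2,\frac{\phi_1-\phi_2}2\Big),\qquad g_n=\frac{M_n}{2rk}.
$$

Throughout we abbreviate

$$
a=\cos u,\quad b=\cos v,\quad \alpha=1-a,\quad \beta=1-b,\quad w=\cot(u/2).
$$

Then Eq. (1) becomes

$$
q_{tt}-q_{xx}+\Big[1+\sum_n g_n\delta(x-x_n)\Big]\nabla W(q)=0, \tag{2}
$$

$$
W=\tfrac12\rho^2,\qquad \rho^2=1-2ab+a^2=\alpha^2+2a\beta,\qquad \nabla W=\big((b-a)\sin u,\ a\sin v\big). \tag{3}
$$

Finite-energy solutions are global, are continuous in time in the supremum norm, and conserve (see the Appendix)

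$$
H=\int\Big(\tfrac12|q_t|^2+\tfrac12|q_x|^2+W(q)\Big)dx+\sum_n g_nW(q(t,x_n)). \tag{4}
$$

The vacua are the points $(m\pi,n\pi)$ with $m+n$ even. The potential is invariant under reflection in the lines $u\in\pi\mathbb Z$ and $v\in\pi\mathbb Z$, and under $\sigma(u,v)=(\pi-u,v+\pi)$. Let $S$ be the strip $0<u<\pi$. The vacua on its edges are $\omega_i=\sigma^i(0,0)$, $i\in\mathbb Z$.

*Sector $N$* consists of the finite-energy profiles going from $\omega_0$ to $\omega_N$. In it the two strands make $\lceil N/2\rceil$ and $-\lfloor N/2\rfloor$ full turns. The antisymmetric soliton $u=0$, $v=4\arctan e^x$ lies in sector 2 and has energy 8.

We compare profiles by

$$
D(q,\tilde q)=\|q-\tilde q\|_\infty+\|q'-\tilde q'\|_2+\|\rho(q)-\rho(\tilde q)\|_2 .
$$

A set $\mathcal M$ of static solutions is *stable* if for each $\varepsilon>0$ there is $\delta>0$ with the following property. If $D(q,\mathcal M)+\|q_t\|_2$ is less than $\delta$ initially, it is less than $\varepsilon$ at all times. No symmetry is imposed on the perturbation.

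The words length and geodesic refer to the Jacobi metric $\rho\,|dq|$, whose distance we call $d$. Since $\rho$ is periodic and vanishes only on a lattice, $d$ induces the usual topology and its closed balls are compact. We use three standard facts [9].

- Any two points are joined by a shortest path, which is a smooth geodesic away from the vacua.
- A geodesic parametrized by $|q'|=\rho$ solves $q''=\nabla W$, and it reaches a vacuum only as $|x|\to\infty$. Conversely, every nonconstant finite-energy solution of $q''=\nabla W$ is such a geodesic. We always use this parametrization.
- We have $\int(\frac12|q'|^2+W)\,dx\ge\int\rho|q'|\,dx$, with equality exactly when $|q'|=\rho$.

## III. Analysis of the model

We begin with the soliton considered in [4].

**Theorem 1.** (a) *If all $g_n\ge0$, every nonconstant finite-energy static solution with $\phi_1=-\phi_2$ has an exponentially growing linear mode.*

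(b) *For one bond of any real strength $g$, at any distance $\chi$ from the soliton center, the spectral problem (11) of [4] has a growth rate $\lambda>|T|$, where $T=\tanh\chi$ and*

$$
\lambda(\lambda^2-1)=g(1-T^2)(\lambda^2-T^2). \tag{5}
$$

*For the pinned soliton, $\chi=0$, this gives $\lambda=(g+\sqrt{g^2+4})/2$.*

*Proof.* On $u=0$ the linearized equations decouple. A perturbation $e^{\lambda t}f(x)$ of $u$ satisfies

$$
-f''-\Big[1+\sum_n g_n\delta(x-x_n)\Big](1-\cos v)f=-\lambda^2f .
$$

The essential spectrum of this operator is $[0,\infty)$. In case (a) its quadratic form is negative on $e^{-\eta|x|}$ for small $\eta>0$, so it has a negative eigenvalue.

In case (b), $1-\cos v=2\,\mathrm{sech}^2x$, and the solutions decaying at $\pm\infty$ are $e^{\mp\lambda x}(\lambda\pm\tanh x)$. The jump condition $[f']=-2g(1-T^2)f$ at $\chi$ gives Eq. (5). For $g\ge0$ there is a root $\lambda\ge1$. For $g<0$ and $T\neq0$, the difference of the two sides changes sign on $(|T|,1)$. For $T=0$ the root is explicit. ∎

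Thus the growing mode is present at every distance. The different conclusion of [4] comes from its trial function (15), which does not solve the equation away from the bond unless its exponent vanishes.

Stable states must therefore leave the line $u=0$. We first show that neighboring kinks bind.

**Lemma 1.** (i) *A geodesic in $S$ tending to $(0,0)$ as $x\to\infty$ satisfies $v=O(e^{-\kappa x})$ for every $\kappa<1$, $v=o(u^n)$ for every $n$, and $w\le(1+o(1))x$.*

(ii) *A shortest path between two points of $S\cup\{\omega_i\}$ meets the lines $u\in\pi\mathbb Z$ at most at its ends. In particular it crosses no vacuum.*

(iii) *For $i\ne0$ and $\eta\downarrow0$,*

$$
d(\omega_i,(\eta,0))\le d(\omega_i,\omega_0)-\eta^3/6+o(\eta^3). \tag{6}
$$

*Proof.* (i) We have $v''=(1+o(1))v$, so the maximum principle gives the decay of $v$. Also $u''=o(1)u$, so $\zeta=u'/u$ satisfies $\zeta'=o(1)-\zeta^2$. Fix $\eta>0$. If $\zeta<-\eta$ at a sufficiently large $x$, then $\zeta$ reaches $-\infty$ at finite $x$, which is impossible because $u>0$. Hence $u$ decays more slowly than any exponential, and $v=o(u^n)$. Finally $|w'|=|u'|/\alpha\le\rho/\alpha\to1$.

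This gives a shortcut. Let $Z_\eta$ be the last point of the geodesic with $u=\eta$. Since $\rho\ge\alpha$ near the origin, the part beyond $Z_\eta$ has length at least $\eta-\sin\eta\sim\eta^3/6$. The straight segment from $Z_\eta$ to $(\eta,0)$ has length $o(\eta^4)$.

(ii) Fold the path into $\bar S$ by $u\mapsto\arccos(\cos u)$, which preserves its length. Divide it at the vacua into geodesic arcs. The edges of $S$ are geodesics, so an arc touching an edge at an interior point runs along that edge. It then joins two consecutive vacua of the edge and has length 8. But two diagonal segments, on which $a=b$ and $\rho=|\sin v|$, join these vacua with length $4\sqrt2<8$. So every arc lies in $S$.

If two arcs met at a vacuum, we could move it to $(0,0)$ by a power of $\sigma$ and apply the shortcut to both. The result would be a shorter path. So there is only one arc.

(iii) Apply the shortcut to a shortest path from $\omega_i$ to $\omega_0$ in $S$. ∎

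For uniqueness we introduce the region

$$
\Omega=\Omega_0\cap\sigma\Omega_0,\qquad
\Omega_0=\Big\{q\in S:\ \beta<\tfrac43\alpha,\ \ \beta<\tfrac{17}2e^{-\sqrt3\,w}\Big\}. \tag{7}
$$

It is invariant under $\sigma$ and under reflection in the lines $v\in\pi\mathbb Z$. Each defining inequality is monotone in $u$, so every line $v=\text{const}$ meets $\Omega$ in an interval. On $v=0$ this interval is $0<u<\pi/3$, where $\rho=\alpha<1/2$.

**Lemma 2.** (i) *A geodesic in $S$ whose two ends belong to $\Omega\cup\{\omega_i\}$ lies in $\Omega$.*

(ii) *The Gauss curvature is negative throughout $\Omega$.*

The proof is in the Appendix. We write $F_i=d(\omega_i,\cdot)$.

**Lemma 3.** *Every geodesic in $\Omega$ is a shortest path, and each $F_i$ is convex along it. Two distinct points of $\Omega\cup\{\omega_i\}$ are joined by exactly one shortest path through $S$.*

*Proof.* A simple closed curve in $\Omega$ encloses only points of $\Omega$, by the interval property. Such a curve cannot consist of one or two geodesic arcs, because the Gauss–Bonnet formula would then make the enclosed curvature nonnegative. Hence two points of $\Omega$ are joined by at most one geodesic in $\Omega$. By Lemmas 1 and 2 a shortest path between them is such a geodesic. This proves the first claim.

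Negative curvature excludes conjugate points. So for $A\in\Omega$, the function $F=d(A,\cdot)$ is smooth on $\Omega\setminus\{A\}$. By the Hessian comparison theorem, $F$ and $F^2-l^2$ are convex along any geodesic in $\Omega$ with arclength $l$. Letting $A\to\omega_i$ along $v=i\pi$ gives the same for $F_i$.

Suppose that two different shortest paths through $S$ join $A$ to $B$. They contain distinct points of $\Omega$ at equal distance from $A$, and hence at equal distance from $B$. By the convexity just proved, the geodesic midpoint of these two points is strictly closer to both $A$ and $B$. This contradicts the triangle inequality. ∎

**Theorem 2.** *Consider the homogeneous molecule, and let $N\ge1$.*

(a) *The least energy in sector $N$ is $E_N=d(\omega_0,\omega_N)$. It is attained by a static solution $B_N$ with values in $\Omega$. The minimizer is unique up to translation and, for even $N$, the reflection $u\mapsto-u$.*

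(b) *$E_{N+N'}<E_N+E_{N'}$ for all $N,N'\ge1$, and $E_1\le2\sqrt2$. In particular $E_2<4\sqrt2$.*

(c) *Up to symmetries, the $B_N$ are the only finite-energy static solutions on which $\sin u$ never vanishes.*

(d) *The set of translates of $B_N$ is stable.*

*Proof of (a)–(c).* By Lemma 1 a shortest path from $\omega_0$ to $\omega_N$ crosses no vacuum. It therefore defines a static solution of energy $E_N$, and every minimizer arises in this way. The path lies in $S$ or, for even $N$, in the mirror image of $S$. Lemmas 2 and 3 now give (a).

Equality in the first inequality of (b) would give a shortest path through a vacuum. The bound on $E_1$ is the length of the diagonal.

A solution as in (c) can be moved into $S$ by a symmetry. It then lies in $\Omega$ by Lemma 2, so it is a shortest path between two vacua by Lemma 3. ∎

Part (d) is proved in the next section.

## IV. Energetic considerations

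Place one bond of strength $g\ge0$ at $x=0$, and let $\mathcal E_g$ be the static part of the energy (4). Every profile in sector $N$ satisfies

$$
\mathcal E_g(q)\ge\Phi(q(0)),\qquad \Phi=F_0+F_N+gW. \tag{8}
$$

The function $\Phi$ is an exact potential for the two angles at the bond, with the rest of the molecule fully relaxed. It takes the place of the renormalized potential proposed in [4].

Let $K$ be a compact subset of the plane, and put $e=\min_K\Phi$. A path from $\omega_0$ through a point $P\in K$ to $\omega_N$ is *optimal* if its length plus $gW(P)$ equals $e$. Let $\mathcal M$ be the set of profiles in sector $N$ with $q(0)\in K$ and $\mathcal E_g(q)=e$.

**Lemma 4.** *Suppose that $\omega_0,\omega_N\notin K$ and that no optimal path crosses a vacuum.*

(i) *$\mathcal M$ is nonempty. Every sequence in sector $N$ with $q_n(0)\in K$ and $\mathcal E_g(q_n)\to e$ has a subsequence converging in $D$ to an element of $\mathcal M$.*

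(ii) *If also $\min_{\partial K}\Phi>e$, then $\mathcal M$ is a stable set of static solutions.*

*Proof.* (i) Parametrizing an optimal path gives an element of $\mathcal M$. Along a subsequence, $q_n\to q$ locally uniformly, while $q_n'$ and $\rho(q_n)$ converge weakly in $L^2$ to $q'$ and $\rho(q)$. The limit has finite energy, so it tends to vacua $\omega^\pm$ at $\pm\infty$. Bound the energy of $q_n$ on $|x|>R$ from below by distances, and let first $n$ and then $R$ tend to infinity. This gives

$$
e\ge d(\omega_0,\omega^-)+\mathcal E_g(q)+d(\omega^+,\omega_N).
$$

So $q$, extended by shortest paths at both ends, is an optimal path. The hypothesis forces $\omega^-=\omega_0$ and $\omega^+=\omega_N$, and hence $q\in\mathcal M$.

Since the energies converge, both weak limits are strong. The tails of the $q_n$ therefore have uniformly small length, and $q_n\to q$ uniformly.

(ii) An element of $\mathcal M$ has $q(0)$ in the interior of $K$. It is thus a local minimizer of $\mathcal E_g$, and so a static solution.

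Initial data close to $\mathcal M$ have $H$ close to $e$, and in particular $H<\min_{\partial K}\Phi$. By Eq. (8) and continuity, $q(t,0)$ never leaves $K$. Therefore

$$
e\le\mathcal E_g(q(t,\cdot))\le H-\tfrac12\|q_t\|_2^2 \tag{9}
$$

for all $t$. This bounds $\|q_t\|_2$, and part (i) bounds $D(q,\mathcal M)$. ∎

*Proof of Theorem 2(d).* Take $g=0$ and $K=\{v=\pi/2,\ F_0\le E_N+1\}$. Any profile in sector $N$ with energy near $E_N$ has a translate with $q(0)\in K$. By Lemmas 1 and 4(i), it is close to a translate of $B_N$ or, for even $N$, of its mirror image. These two families are a positive distance apart in the supremum norm. Conservation of $H$ and continuity in time finish the proof. ∎

We now come to the main result. Define the cell around $\omega_j$ by

$$
C_j=\sigma^j\{|u|\le\pi/2,\ |v|\le\pi/2,\ \rho\le1/2\}.
$$

The condition $q(0)\in C_j$ places the bond between the $j$-th and $(j+1)$-th kinks.

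**Theorem 3.** *Let $g>0$ be arbitrary, $N\ge2$ and $1\le j\le N-1$.*

(a) *Sector $N$ contains a nonempty, compact, stable set $\mathcal M$ of static solutions with $q(0)\in C_j$.*

(b) *If $N=2j$, then $\mathcal M$ can be taken to be a single solution $q_g$, with $u$ even and $v-j\pi$ odd.*

(c) *Let $\ell(g)$ be the first $x>0$ at which $q_g$ has $u=\pi/2$. This marks the center of the kink next to the bond. For fixed $j$ and $g\to\infty$,*

$$
\ell(g)=g+O(1),\qquad \mathcal E_g(q_g)=2E_j-\frac{2}{3g^3}+O(g^{-4}). \tag{10}
$$

(d) *Add any finite family of further bonds with $g_n\ge0$. The stability estimates in (a) and (b) still hold, with $\delta$ independent of the family, for data that also satisfy $\sum_n g_nW(q(0,x_n))<\delta$. There is a distance $L$, independent of the number and strengths of these bonds, such that data of this kind exist whenever all $|x_n|\ge L$.*

*Proof.* We use local coordinates, obtained by applying $\sigma^{-j}$, in which $\omega_j=(0,0)$. We need two inequalities. Since $W(\eta,0)=O(\eta^4)$, Eq. (6) gives

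$$
\Phi(\eta,0)\le\Phi(\omega_j)-\eta^3/3+o(\eta^3)<\Phi(\omega_j) \tag{11}
$$

for small $\eta>0$. Next, $B_N$ crosses $v=0$ at a point $P_0\in\Omega$, so $\rho(P_0)<1/2$. Since $F_0+F_N\ge E_N$ everywhere,

$$
\Phi(P_0)=E_N+gW(P_0)<E_N+g/8\le\Phi(P)\quad\text{whenever }\rho(P)=1/2. \tag{12}
$$

(a) Take $K=C_j$. On $\partial K$ we have $\rho=1/2$, so Eq. (12) gives the boundary condition of Lemma 4(ii). It remains to show that an optimal path crosses no vacuum. We may fold the path into $\bar S$. By Eq. (11) it avoids $\omega_j$. If its marked point $P$ lies in $S$, Lemma 1 applies to both halves and we are done.

Suppose instead that $P$ lies on the edge $u=0$. The part of the edge between $P$ and $\omega_j$ has length less than $1/2$. A half of the path tangent to the edge at $P$ would run along the edge to $\omega_{j\pm2}$. This piece would have length greater than $8-\frac12$, while its ends are at distance less than $4\sqrt2+\frac12$. So both halves are transversal to the edge. Moving $P$ into $S$ then shortens the path to first order, while $W_u(P)=0$. This contradicts optimality.

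(b) Let $\Sigma$ be the geodesic segment $v=0$, $0\le u\le\pi/3$. The Hessian of $W$ in the Jacobi metric has components

$$
\partial^2W-2\nabla\rho\otimes\nabla\rho+|\nabla\rho|^2I .
$$

In the interior of $\Sigma$ this equals $\mathrm{diag}(a\alpha,\ a+\sin^2u)$, which is positive definite. By Lemma 3, $\Phi$ is strictly geodesically convex near each such point. With Eqs. (11) and (12), it follows that $\Phi|_\Sigma$ has a unique minimizer $P_g=(p,0)$, and that $0<p<\pi/3$.

Take for $K$ a small convex geodesic ball about $P_g$. Then $\Phi$ has a unique minimizer in $K$. Since $N=2j$, both $\Phi$ and $K$ are invariant under $v\mapsto-v$. The minimizer therefore lies on $\Sigma$ and equals $P_g$. By Lemmas 1 and 3 the optimal path is unique and crosses no vacuum. Lemma 4 now applies with $\mathcal M=\{q_g\}$, and uniqueness gives the symmetry.

(c) Put $w_0=\cot(p/2)$. The jump condition at the bond is $2u'(0^+)=g\alpha\sin p$, that is,

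$$
w'(0^+)=-\frac{g}{w_0+1/w_0}. \tag{13}
$$

At $P_g$ we have $|w'|\le\rho/\alpha=1$, so $w_0\to\infty$ as $g\to\infty$.

Fix a large constant $w_1$, and let $x_1$ be the first positive $x$ with $w=w_1$. By Eq. (A6), $\beta<6\alpha^3$ in $\Omega$ where $\alpha\le1$, so $|w'|\le4$ there. Equation (7) then gives $|v|\le Ce^{-\sqrt3w/2}$ on $[0,x_1+1]$, with $C$ independent of $g$ and $w_1$. Since $|v''|\le|v|$, a bound of the same form holds for $v'$ on $[0,x_1]$.

The relation $|q'|=\rho$ reads $\alpha^2(w'^2-1)=2a\beta-v'^2$. Hence $|w'^2-1|\le e^{-w}$ on $[0,x_1]$ if $w_1$ is large enough. It follows that $x_1=w_0+O(1)$ and, by Eq. (13), that $w_0=g+O(1)$.

For $x_1\le x\le\ell$ the path stays in $0<u\le\pi/2$, $|v|<\pi$, because $\Omega$ meets $v=\pm\pi$ only where $u>2\pi/3$. Its distance from $P_g$ increases with $x$, and $P_g\to(0,0)$. So on this interval it stays away from all vacua, uniformly for large $g$. Since $\int\rho^2dx\le2E_j$, we get $\ell-x_1=O(1)$. This proves the first formula.

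The energy $e(g)=\min_\Sigma\Phi$ is concave in $g$. It lies between $(F_0+F_N)(P_g)$ and $2E_j$, so it tends to $2E_j$. Its derivative is

$$
W(P_g)=2(1+w_0^2)^{-2}=2g^{-4}+O(g^{-5}).
$$

Integration gives the second formula.

(d) The additional terms in $H$ are nonnegative, and initially their sum is less than $\delta$. So the argument leading to Eq. (9) is unchanged. To obtain admissible data, take $q\in\mathcal M$, replace it by its limiting vacua for $|x|\ge L$, and interpolate linearly on $L-1\le|x|\le L$. The result converges to $q$ in $D$ as $L\to\infty$, and $W$ vanishes at every added bond. ∎

In the original units, Eq. (10) says that the two kinks next to the bond rest at the distance

$$
d_{\rm eq}=\frac Mk+O(r) \tag{14}
$$

from it. This length is set by the rigidity of the bond, and it is not a fixed multiple of the soliton radius.

Equation (11) shows the mechanism. Turning the bond by a small angle $\eta$ in the direction $u$ costs an energy of order $g\eta^4$, while the two neighboring kinks gain an energy of order $\eta^3$. So no finite rigidity can unbind them.

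## V. Concluding remarks

The antisymmetric soliton is unstable for every arrangement of strong bonds. The same topological sector contains a stable pair of kinks with lower energy, and this pair belongs to an infinite family of stable bound states. A single strong bond of any strength holds such a state in place by sitting between two of its kinks. Strong bonds far enough away, whatever their number and strength, do not destroy the trap.

The results concern identical strands in the continuum and contact approximations. We have not treated unequal bases or a nonzero rest length of the bonds. The stability proved is in the sense of Lyapunov, and we make no claim of asymptotic stability. For an off-center bond we obtain stability of a compact set, and we do not know whether it reduces to one solution up to reflection. The classification of static solutions that cross $\sin u=0$ also remains open.

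## Appendix

**The Cauchy problem.** Put $\mu=dx+\sum_n g_n\delta_{x_n}$. Equation (2) is equivalent to

$$
q=q_{\rm free}-\frac12\int_0^t\!\int_{|y-x|<t-t'}\nabla W(q(t',y))\,d\mu(y)\,dt' .
$$

Since $\nabla W$ is bounded and Lipschitz, the right side is a contraction on bounded continuous functions over time intervals of fixed length. This gives a global solution that is continuous in time in the supremum norm.

Away from the bonds, $(\partial_t\mp\partial_x)(q_t\pm q_x)=-\nabla W$ is bounded. So $q_t\pm q_x$ are locally square integrable on lines of constant $t$ or $x$, and the local energy identity holds. The jump condition $[q_x]=g_n\nabla W$ turns the flux into a bond into $g_n\,dW/dt$. Integration over backward light cones gives $H(t)\le H(0)$, and time reversal gives equality. See [7] for the scalar case.

**Proof of Lemma 2(i).** By the symmetry $\sigma$ it suffices to show that the geodesic lies in $\Omega_0$. By Lemma 1(i), the functions $\beta/\alpha$ and $\beta e^{\sqrt3w}$ tend to $0$ at a vacuum on $u=0$. At a vacuum on $u=\pi$ they tend to $1$ and $2$. So if either bound in Eq. (7) fails, the corresponding function has an interior maximum at which it fails. We show that the second derivative of its logarithm would be positive there.

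Along a geodesic,

$$
(\ln\beta)''=a(1+b)-\frac{v'^2}\beta,\qquad
(\ln\alpha)''=(1+a)(b-a)-\frac{u'^2}\alpha,\qquad
w''=(w'^2-1)\sin u+\beta w. \tag{A1}
$$

*First bound.* At a critical point of $\beta/\alpha$ we have $(1+b)v'^2/\beta=(1+a)u'^2/\alpha$. Together with $u'^2+v'^2=\rho^2$ this gives

$$
\frac{u'^2}\alpha=\frac{(1+b)\rho^2}{2(1-ab)},\qquad \frac{v'^2}\beta=\frac{(1+a)\rho^2}{2(1-ab)} .
$$

Using $\rho^2=2(1-ab)-(1-a^2)$, we obtain

$$
\Big(\ln\frac\beta\alpha\Big)''=(1+a)\Big[a+\frac{(1-a)(a-b)}{2(1-ab)}\Big]. \tag{A2}
$$

If $\beta\ge4\alpha/3$, then $b\le(4a-1)/3$ and $a\ge-1/2$. The ratio $(a-b)/(1-ab)$ decreases in $b$, so it is at least $1/(3+4a)$. The bracket is therefore at least $(8a^2+5a+1)/(6+8a)$, which is positive. Hence $\beta<4\alpha/3$ along the whole geodesic.

*Second bound.* Suppose that $G=\ln\beta+\sqrt3w$ has a maximum at which $\beta\ge\frac{17}2e^{-\sqrt3w}$. There we must have $\alpha<1$. Indeed $\alpha=2/(1+w^2)$, so for $w\le1$ the first bound gives

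$$
\beta e^{\sqrt3w}<\frac{8e^{\sqrt3w}}{3(1+w^2)}\le\frac43e^{\sqrt3}<\frac{17}2 .
$$

Put $s=\sin u=\alpha w$ and $m=3/(2-\beta)$. The conditions $G'=0$ and $|q'|=\rho$ give $v'^2=m\beta w'^2$ and $w'^2=(\alpha^2+2a\beta)/(\alpha^2+m\beta)$. By Eq. (A1),

$$
G''=\beta(\sqrt3w-a)-(m-2a)\,\frac{\alpha^2+\sqrt3s\beta}{\alpha^2+m\beta}. \tag{A3}
$$

*Case $\alpha\le3/10$.* Here $\sqrt3s<3/2<m$, so the last fraction lies in $(0,1)$. Also $\sqrt3w-a>3$, and $\beta<2/5$ gives $m-2a<2\alpha-\frac12+\beta$. So $G''>0$ provided $\beta>\alpha-\frac14$. This is clear for $\alpha\le\frac14$. Otherwise $\beta\ge\frac{17}2e^{-\sqrt{21}}>\frac1{20}\ge\alpha-\frac14$.

*Case $3/10\le\alpha<1$.* Now $1<w\le\sqrt{17/3}$. Put $\tau=\beta/\alpha^2$, so that

$$
\tau\ge\tfrac{17}8(1+w^2)^2e^{-\sqrt3w}.
$$

On this interval the right side increases up to $w=\sqrt3$ and then decreases. Its endpoint values are $1.503\ldots$ and $1.529\ldots$, so $\tau>3/2$. Multiplying Eq. (A3) by the positive factor $(2-\beta+3\tau)/\tau$ gives

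$$
f(\tau)=\alpha(\sqrt3s-a\alpha)\big[2+(3-\alpha^2)\tau\big]-\Big(\frac1\tau+\sqrt3s\Big)\big(4\alpha-1+2a\alpha^2\tau\big).
$$

Since $a\alpha\le s$ and $a\alpha\le1/4$,

$$
f'(\tau)=\alpha(\sqrt3s-a\alpha)(3-\alpha^2)+\frac{4\alpha-1}{\tau^2}-2\sqrt3sa\alpha^2
\ge\Big[2(\sqrt3-1)-\frac{\sqrt3}2\Big]\alpha s>0 .
$$

Since $a\alpha^2\le4/27$,

$$
f(\tfrac32)=\sqrt3s\big(1+\alpha+\tfrac32\alpha a^2\big)-\tfrac12a\alpha^2(17-3\alpha^2)-\tfrac{8\alpha-2}3
\ \ge\ \sqrt3(1+\alpha)s-\tfrac{16}{27}-\tfrac83\alpha. \tag{A4}
$$

The last expression is concave in $\alpha$, because $(1+\alpha)s$ has second derivative $(2as^2-1-\alpha)/s^3<0$. It exceeds $0.2$ at both $\alpha=3/10$ and $\alpha=1$. Hence $f(\tau)>0$ and $G''>0$. This contradiction proves the second bound. ∎

**Proof of Lemma 2(ii).** The curvature is $-\rho^{-2}\Delta\ln\rho=-\Pi/\rho^6$, where

$$
\begin{aligned}
\Pi&=1-5a^2-2b^2+4ab+2a^3b\\
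&=\alpha^2(1-2\alpha)-2\beta(1-5\alpha+3\alpha^2-\alpha^3)-2\beta^2 .
\end{aligned}\tag{A5}
$$

The polynomial $\Pi$ is concave in $b$ and invariant under $\sigma$. We may therefore assume $a\ge0$ and check the ends of an interval in $b$.

*Case $0\le a\le1/2$.* In $\Omega$ we have $(4a-1)/3<b<(4a+1)/3$. At the lower end,

$$
9\Pi=(7+4a-29a^2)-6a^3+24a^4\ge\tfrac74-\tfrac34>0 .
$$

At the upper end,

$$
9\Pi=(1-2a)(7+10a-9a^2-12a^3)\ge0 .
$$

So $\Pi>0$ between them.

*Case $0<\alpha<1/2$.* For $w\ge1$ the function $(1+w^2)^3e^{-\sqrt3w}$ is largest at $w=\sqrt3+\sqrt2$, where it is less than $5.6$. Hence in $\Omega$

$$
\beta<\tfrac{17}{16}(5.6)\,\alpha^3<6\alpha^3\qquad(\alpha\le1). \tag{A6}
$$

At $\beta=0$ we have $\Pi=\alpha^2(1-2\alpha)>0$. At $\beta=6\alpha^3$ we have $\Pi=\alpha^4h(\alpha)$, with

$$
h(\alpha)=(7-1/\alpha)^2+11-36\alpha-60\alpha^2 .
$$

For $\alpha\le3/14$, $h>0$ because $36\alpha+60\alpha^2<11$. On $[3/14,1/2]$ the function $h$ is concave and $h(1/2)=3$, so it is positive there too. Thus $\Pi>0$ for $0\le\beta\le6\alpha^3$. ∎
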